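\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsfonts,amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{conj}[lemma]{Conjecture}
\newtheorem{prop}[lemma]{Proposition}

\title{Volume inequalities for $L_p$ zonoids of centred isotropic measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"or\"oczky, Fodor and Hug conjectured that, among centred isotropic measures, the regular simplex minimizes the volume of the non-symmetric $L_p$ zonoid and maximizes the volume of its polar. We prove both inequalities for every $p>1$ in all sufficiently large dimensions, uniformly for $p$ bounded away from $1$. We also prove them in all dimensions when $p$ exceeds an absolute constant. They hold with a stability term whose constant does not depend on the dimension. In each dimension $n\ge2$, both inequalities fail for $p$ close to $1$.
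\end{abstract}

\section{Introduction}

By the reverse isoperimetric inequality of K.M.~Ball \cite{Bal91}, every convex body in $\R^n$ has an affine image whose isoperimetric ratio is at most that of the regular simplex. For centrally symmetric bodies, the simplex can be replaced by the cube. Both statements come from volume inequalities for isotropic measures, which we recall first.

Throughout, $n\ge2$, $V(\cdot)$ is volume, $|\cdot|$ is the Euclidean norm, and $t_\pm=\max\{\pm t,0\}$. A Borel measure $\mu$ on $S^{n-1}$ is \emph{isotropic} if $\int u\otimes u\,d\mu(u)=\Id_n$, and \emph{centred} if $\int u\,d\mu(u)=o$. A \emph{simplex measure} has mass $\frac n{n+1}$ at each vertex of an inscribed regular simplex, and a \emph{cross measure} has mass $\frac12$ at each vertex of an inscribed regular crosspolytope. We fix a simplex measure $\nu$ and a cross measure $\nu_\times$.

For a centred isotropic measure $\mu$ and $p\in[1,\infty)$, the $L_p$ zonoid $Z_p(\mu)$ is the convex body with support function given by
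$$
h_{Z_p(\mu)}(x)^p=2\int_{S^{n-1}}\ip xu_+^p\,d\mu(u).
$$
We put $Z_\infty(\mu)={\rm conv\,supp}\,\mu$, and write $Z_p^*(\mu)$ for the polar of $Z_p(\mu)$. The next two theorems are due to K.M.~Ball \cite{Bal91} and F.~Barthe \cite{Bar98} for discrete measures, and to E.~Lutwak, D.~Yang, G.~Zhang \cite{LYZ04,LYZ07} in general.

\medskip
\noindent{\bf Theorem A } {\it If $\mu$ is centred and isotropic, then $V(Z_\infty(\mu))\ge V(Z_\infty(\nu))$ and $V(Z_\infty^*(\mu))\le V(Z_\infty^*(\nu))$. In each inequality, only simplex measures give equality.}

\medskip
\noindent{\bf Theorem B } {\it If $\mu$ is even and isotropic and $p\in[1,\infty]$, then $V(Z_p(\mu))\ge V(Z_p(\nu_\times))$ and $V(Z_p^*(\mu))\le V(Z_p^*(\nu_\times))$. For $p\neq2$, only cross measures give equality.}

\medskip
K.J.~B\"or\"oczky, F.~Fodor, D.~Hug \cite{BFH} proved a stability version of Theorem~B, and proposed the following extension of Theorem~A to finite $p$.

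\begin{conj}[B\"or\"oczky, Fodor, Hug]\label{conj}
If $\mu$ is a centred isotropic measure on $S^{n-1}$ and $p\in[1,\infty)$, then $V(Z_p(\mu))\ge V(Z_p(\nu))$ and $V(Z_p^*(\mu))\le V(Z_p^*(\nu))$.
\end{conj}

To our knowledge, neither inequality has been proved for any finite $p$. E.~Lutwak, D.~Yang, G.~Zhang \cite{LYZ10} obtained an inequality related to the case $p=2$. Other extremal problems for non-symmetric $L_p$ zonoids were treated by M.~Weberndorfer \cite{Web} and, by means of the reverse Brascamp--Lieb inequality, by M.~Fradelizi, A.~Manui, M.~Meyer, C.S.~Ndiaye \cite{FMMN}.

We measure the deviation of $\mu$ from a simplex measure by
$$
D(\mu)=\iint\bigl(1-\ip uv\bigr)\Bigl(\ip uv+\frac1n\Bigr)^2d\mu(u)\,d\mu(v).
$$
This vanishes exactly when any two distinct points of the support have scalar product $-1/n$, that is, exactly for simplex measures. Lemma~\ref{round} makes this quantitative.

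\begin{theo}\label{main}
For every $p_0>1$ there exist $K,c>0$, depending only on $p_0$, with the following property. If $p\in[p_0,\infty)$, $\max\{n,p\}\ge K$, and $\mu$ is a centred isotropic measure on $S^{n-1}$, then
\begin{align*}
V(Z_p(\mu))&\ge e^{cD(\mu)}\,V(Z_p(\nu)),\\
V(Z_p^*(\mu))&\le e^{-cD(\mu)}\,V(Z_p^*(\nu)).
\end{align*}
\end{theo}

\begin{coro}
Conjecture~\ref{conj} holds, with equality only for simplex measures, for each $p>1$ and all large $n$. Moreover, there is an absolute constant $K$ such that it holds for all $p\ge2$ if $n\ge K$, and for all $n$ if $p\ge K$.
\end{coro}

Some restriction on $(n,p)$ is necessary.

\begin{theo}\label{false}
For every $n\ge2$, the cross measure violates both inequalities of Conjecture~\ref{conj} if $p\geq 1$ is close enough to $1$. It violates the first one whenever $1\le p\le1+\frac{\log(n+1)}{6n}$.
\end{theo}

Thus, for fixed $p$, the conjecture holds in all large dimensions if and only if $p>1$. Our proof uses compactness and gives no explicit value of $K$. For given $p_0>1$, it leaves a bounded set of pairs $(n,p)$ with $p\geq p_0$ undecided, including $p=2$ in low dimensions.

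\section{The Brascamp--Lieb inequality and the lifted measure}\label{secreview}

Let $m$ be an isotropic measure of finite support on $S^{l-1}$. We write $x_w=\ip xw$, and $h(x_\bullet)$ for the function $w\mapsto h(x_w)$. The geometric Brascamp--Lieb inequality \cite{BL76,Bal89} states that non-negative integrable functions $f_w$ on $\R$ satisfy
\begin{equation}\label{BL}
\int_{\R^l}\exp\Bigl(\int\log f_w(x_w)\,dm\Bigr)dx\le\exp\Bigl(\int\log\Bigl(\int_\R f_w\Bigr)dm\Bigr).
\end{equation}
Barthe's proof \cite{Bar98} uses the map $\Theta_T(x)=\int T(x_w)w\,dm$, where $T\in C^1(\R)$ and $T'>0$. This map is injective, and Ball's determinant inequality says that
\begin{equation}\label{gap}
G_T(x):=\log\det d\Theta_T(x)-\int\log T'(x_w)\,dm\ge0.
\end{equation}

Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and norm of $L^2(m)$. The orthogonal projection $\Pi$ onto the linear functions has kernel $\ip w{w'}$. We put $\Pi^\perp=\Id-\Pi$ and
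\begin{equation}\label{Delta}
\Delta(m)=\iint\ip w{w'}^2\bigl(1-\ip w{w'}\bigr)\,dm\,dm=\sum_{a,b=1}^l\|\Pi^\perp(w_aw_b)\|^2.
\end{equation}
Let $\gamma$ be the standard Gaussian density, $g$ a standard Gaussian vector, and $H_k$ the orthonormal Hermite polynomials. Since $\E H_k(g_w)H_j(g_{w'})=\delta_{kj}\ip w{w'}^k$, a function $h=\sum h_kH_k$ satisfies
\begin{equation}\label{hermite}
\E\|\Pi^\perp h(g_\bullet)\|^2=\sum_kh_k^2\Delta_k,\qquad \Delta_k=l-\iint\ip w{w'}^{k+1}dm\,dm.
\end{equation}
Here $\Delta_k\le(k-1)\Delta(m)$ for $k\ge1$, and $\Delta_k\ge\Delta(m)/2$ for even $k\ge2$.

We use the following standard facts on log-concave laws (see \cite{Bob,CS}). Their marginals are log-concave, and $(\E X^4)^{1/4}\le C\E|X|$ in dimension one. A log-concave density with variance $\sigma^2$ and distribution function $F$ is at least $c\min\{F,1-F\}/\sigma$. If log-concave densities on a fixed space converge weakly to a density, then they converge locally uniformly off the boundary of its support, and they have a common bound $Ce^{-c|x|}$.

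\medskip
Now let $\mu$ be centred and isotropic on $S^{n-1}$. Following Ball \cite{Bal91}, put $N=n+1$ and identify $\R^n$ with $H=e^\perp$, where $e\in S^{N-1}$. Let $P$ be the orthogonal projection onto $H$, and let $\one=\sqrt N\,e$. The \emph{lifted measure} $m$ is $N/n$ times the image of $\mu$ under $u\mapsto\sqrt{n/N}\,u+e/\sqrt N$. It is isotropic, and direct computation gives
$$
\ip w\one=1\ \text{ on }{\rm supp}\,m,\qquad\int w\,dm=\one,\qquad
\Delta(m)=\frac nND(\mu)=\frac nN(\Delta(\mu)-1).
$$
In particular, $\Delta_0=0$ in \eqref{hermite}. The lift $m_0$ of a simplex measure is the counting measure on an orthonormal basis $v_1,\dots,v_N$ with $\sum v_j=\one$. We call this a \emph{simplex basis}.

For $p>1$, let $\varphi(t)=t_+^p-at+b$, with $a>0$ and $b$ chosen so that $f=e^{-\varphi}$ is a probability density of mean zero. This density depends continuously on $p$. As $p\to\infty$, we have $a\to1$, and $f$ tends to the density $e^{t-1}$ on $(-\infty,1]$. For no $p\in(1,\infty]$ is $f$ symmetric about a point. Further, let $\frac1p+\frac1q=1$ and $\varrho(t)=e^{-t^q}/\Gamma(1+\frac1q)$ for $t\ge0$, so that $1\le\varrho(0)<2$. We define
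\begin{gather*}
S(m)=\int_H\exp\Bigl(-\int\varphi(x_w)\,dm\Bigr)dx,\qquad I(m)=\int_HJ(x)\,dx,\\
J(x)=\max\Bigl\{\exp\int\log\varrho(\theta(w))\,dm:\ \theta\ge0,\ P\int\theta(w)w\,dm=x\Bigr\}.
\end{gather*}
We have $\int x_w\,dm=0$ on $H$, and $Z_p(\mu)$ is a fixed multiple of $\{P\int\theta w\,dm:\theta\ge0,\int\theta^q\,dm\le1\}$. Integration in polar coordinates therefore gives
\begin{equation}\label{ratios}
\frac{V(Z_p^*(\mu))}{V(Z_p^*(\nu))}=\frac{S(m)}{S(m_0)},\qquad
\frac{V(Z_p(\mu))}{V(Z_p(\nu))}=\frac{I(m)}{I(m_0)}.
\end{equation}

It suffices to prove Theorem~\ref{main} for measures with at most $N^3$ atoms. Indeed, Carath\'eodory's theorem, applied on the cells of a fine partition, approximates $\mu$ weakly by centred isotropic measures of finite support. On a fixed finite set, the measures with given moments of order at most three form a polytope. Its vertices have at most $N^3$ atoms, and $D$ is constant on it. Finally, $V(Z_p^*(\mu))$ is convex in $\mu$ by \eqref{ratios}, and $V(Z_p(\mu))^{p/n}$ is concave in $\mu$ by Firey's inequality \cite{Fir}.

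Suppose that Theorem~\ref{main} fails. Then there is a sequence of triples $(n,p,\mu)$ with $p\ge p_0$, $\max\{n,p\}\to\infty$, at most $N^3$ atoms and $\Delta:=\Delta(m)>0$, along which one of the relations
\begin{align}
\log\bigl(S(m)/S(m_0)\bigr)&\ge-o(\Delta),\label{badS}\\
\log\bigl(I(m)/I(m_0)\bigr)&\le o(\Delta)\label{badI}
\end{align}
holds. We may assume that $p\to p_\infty\in[p_0,\infty]$, and that either $N\to\infty$, or $N$ is constant and $p_\infty=\infty$. We suppress the index of the sequence. The positive constants $c,C$ do not depend on this index, and all estimates are meant for large values of it.

The difficulty is that $S(m)$ is a section of the Brascamp--Lieb integrand in $\R^N$, and $I(m)$ is a projection of the reverse integrand. For finite $p$, no homogeneity converts these into integrals over $\R^N$. Instead, we show that the conversion loses only a factor $1+o(1)$ as $N\to\infty$. Together with the estimates of Section~\ref{secanalytic}, this forces $\Delta\to0$. Section~\ref{secround} describes the measures with small $\Delta$, and a perturbation argument that is uniform in the dimension then contradicts \eqref{badS} and \eqref{badI}. Sections~\ref{secpolar} and~\ref{seczonoid} carry this out for $N\to\infty$, and Section~\ref{secfixed} treats constant $N$. Theorem~\ref{false} is proved in Section~\ref{secfalse}.

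\section{Two auxiliary stability estimates}\label{secanalytic}

A strengthened form of \eqref{gap} was introduced by K.J.~B\"or\"oczky, D.~Hug \cite{BH}. There and in \cite{BFH}, it leads to stability with respect to the measure, with constants depending on the dimension. For stability with respect to the functions, see B.~Ammari \cite{Amm} and B.~Ammari, A.~Figalli \cite{AF}. We need stability with respect to the measure, with constants independent of the dimension. In this section, $m$ is any isotropic measure of finite support, in any dimension.

\begin{lemma}\label{forward}
Let positive log-concave probability densities $f_i$ on $\R$ converge in $L^1$ to a density that is not symmetric about any point. Then there is $c>0$ such that, for all large $i$ and all $m$,
$$
\int\exp\Bigl(\int\log f_i(x_w)\,dm\Bigr)dx\le e^{-c\Delta(m)}.
$$
\end{lemma}

\begin{proof}
Let $T$ be the increasing map transporting $\gamma$ to $f_i$. The facts recalled above give $T'(t)\le C(1+|t|)$ and $|T(t)|\le C(1+t^2)$. Since the limit is not symmetric, there is a fixed even $k\ge2$ such that the $k$th Hermite coefficient $T_k$ of $T$ satisfies $|T_k|\ge c$ for large $i$.

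Write the integral as $e^{-\delta}$, and let $X$ be a random vector whose density is proportional to the integrand. With $U=T^{-1}$, inequality \eqref{gap} bounds the integrand by
$$
\gamma(\Theta_U(x))\,\det d\Theta_U(x)\,\exp\bigl(-\tfrac12\|\Pi^\perp U(x_\bullet)\|^2\bigr).
$$
Hence the relative entropy of $\Theta_U(X)$ with respect to $\gamma$ is at most $\delta-\frac12\E\|\Pi^\perp U(X_\bullet)\|^2$. By Talagrand's inequality \cite{Tal}, we can couple $X$ with $g$ so that $\E|\Theta_U(X)-g|^2$ is at most twice this relative entropy. Thus $r_w=U(X_w)-g_w$ and $\delta_w=\E r_w^2$ satisfy $\int\delta_w\,dm\le2\delta$.

Since $X_w=T(g_w+r_w)$ is log-concave, $(\E X_w^4)^{1/4}\le C(1+\delta_w)$. Considering $|r_w|\le1$ and $|r_w|>1$ separately, we also find
$$
|X_w-T(g_w)|\le C|r_w|\,(1+g_w^2+|X_w|).
$$
Let $\zeta=\Pi^\perp H_k(g_\bullet)$ and $s_w^2=\E\zeta(w)^2$. Then $\int s_w^2\,dm=\Delta_k$. The kernel $\ip w{w'}^k$ has operator norm at most one by Schur's test, so $s_w\le2$. As $\zeta(w)$ is a polynomial of degree $k$ in $g$, its $L^4$ norm is at most $Cs_w$. By H\"older's inequality, $\E|\zeta(w)(X_w-T(g_w))|$ is at most $Cs_w\sqrt{\delta_w}$ if $\delta_w\le1$, and at most $C\delta_w$ otherwise. Since $X_\bullet$ is linear,
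$$
|T_k|\Delta_k=\bigl|\E(T(g_\bullet)-X_\bullet,\zeta)\bigr|\le C\bigl(\sqrt{\Delta_k\delta}+\delta\bigr).
$$
It follows that $\delta\ge c\Delta_k\ge c\Delta(m)/2$.
\end{proof}

\begin{lemma}\label{reverse}
Let $q\in[1,q_0]$, let $T$ be the increasing map transporting $\gamma$ to $\varrho$, and let $\chi=qT^{q-1}$. With constants depending only on $q_0$,
\begin{description}
\item[\rm(i)] $\gamma(t)/2\le T'(t)\le1+|t|$, $\ \int\chi\gamma=\varrho(0)$, and $\int(\chi^2+\chi'^2)\gamma\le C$;
\item[\rm(ii)] $\PP\bigl(G_T(g)\ge c\Delta(m)\bigr)\ge c$.
\end{description}
\end{lemma}

\begin{proof}
We have $T'=\gamma/\varrho(T)$. By log-concavity, $\varrho(\theta)/\int_\theta^\infty\varrho\ge\max\{1,q\theta^{q-1}\}$, while $\gamma(t)/\int_t^\infty\gamma\le1+|t|$. Hence both $T'$ and $\chi T'$ are at most $1+|t|$, and
$$
|T''|=T'\,|\chi T'-t|\le2(1+|t|)^2.
$$
Since $T(t)\ge\frac12\int_{-\infty}^t\gamma$, and $T'\le C\gamma$ for $t\le0$, we also have $T'/T\le C(1+|t|)$. This yields (i).

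For (ii), let $B$ be multiplication on $L^2(m)$ by $b_s(g_\bullet)$, where $b_s=1/(T'+s)$. Write it in blocks $B_{ij}$ with respect to $\Pi$ and $\Pi^\perp$. The formula $\log t=\int_0^\infty(\frac1{1+s}-\frac1{t+s})\,ds$ and the Schur complement identity give
$$
G_T(g)=\int_0^\infty{\rm tr}\bigl[B_{11}-((B^{-1})_{11})^{-1}\bigr]ds=\int_0^\infty{\rm tr}\bigl[B_{12}B_{22}^{-1}B_{21}\bigr]ds.
$$
For $s\ge1$ we have $B_{22}\le\Id$. Therefore
$$
G_T(g)\ge Q:=\frac12\int_1^2\iint\bigl(b_s(g_w)-b_s(g_{w'})\bigr)^2\ip w{w'}^2\,dm\,dm\,ds.
$$
As $\varrho$ is decreasing, $T'(t)>T'(-t)$ for $t>0$. So the first Hermite coefficient of $b_s$ is negative, and by compactness it is bounded away from zero for $s\in[1,2]$ and $q\in[1,q_0]$. Thus $\E Q\ge c\Delta(m)$. Since $|b_s'|\le|T''|$, the $L^4$ norm of $b_s(g_w)-b_s(g_{w'})$ is at most $C|w-w'|$. Minkowski's inequality gives $\E Q^2\le C\Delta(m)^2$, and (ii) follows from the Paley--Zygmund inequality.
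\end{proof}

\section{Measures close to a simplex measure}\label{secround}

From now on, $m$ is a lifted measure. The constants in this section are absolute.

\begin{lemma}\label{round}
If $\Delta=\Delta(m)$ is small enough, then there are a simplex basis $v_1,\dots,v_N$ and a partition of ${\rm supp}\,m$ into cells $C_1,\dots,C_N$ with the following properties. Let $M_j$ and $\bar w_j$ be the mass and the barycentre of $C_j$, let $w_k=\ip w{v_k}$, and let $\eps=\sum_j\int_{C_j}|w-v_j|^2dm$. Then
\begin{description}
\item[\rm(i)] $\Delta/9\le\eps\le C\Delta$;
\item[\rm(ii)] $\sum_j|M_j-1|\le C\Delta$ and $\sum_j|\bar w_j-v_j|^2\le C\Delta^2$;
\item[\rm(iii)] $w_j\ge\max_kw_k-C\sqrt\Delta$ for $w\in C_j$.
\end{description}
\end{lemma}

\begin{proof}
For $z\in S^{N-1}$, let $\delta(z)=\int\ip zw^2(1-\ip zw)\,dm(w)$, so that $\int\delta\,dm=\Delta$. Let $U(z)$ and $B(z)$ be the closed balls about $z$ of radii $\frac12$ and $1$. Since $\int\ip zw^2dm=1$,
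$$
m(U(z))\ge1-8\delta(z),\qquad\int_{B(z)}|w-z|^2dm\le8\delta(z),\qquad m(B(z)\setminus U(z))\le32\delta(z).
$$
Choose $z_j$ successively to minimize $\delta$ on ${\rm supp}\,m\setminus\bigcup_{i<j}B(z_i)$, as long as this minimum is at most $\frac1{32}$. The sets $U(z_j)$ are disjoint, and $\delta\ge\delta(z_j)$ almost everywhere on $B_j=B(z_j)\setminus\bigcup_{i<j}B(z_i)$. By induction,
$$
m(B_j)\ge\frac34-32\sum_{i<j}\delta(z_i)\ge\frac12\qquad\text{and}\qquad\sum_{i\le j}\delta(z_i)\le2\Delta.
$$
The uncovered mass is at most $32\Delta$, so $\int\min_j|w-z_j|^2dm\le144\Delta$. Summing $m(U(z_j))$ shows that there are at most $N+16\Delta<N+1$ centres. There are at least $N$, since a unit vector $x$ orthogonal to all of them would give $1=\int x_w^2\,dm\le144\Delta$.

Assign each point to a nearest centre to obtain the cells. Then $M_j\ge1-8\delta(z_j)$ and $\sum M_j=N$, so $\sum|M_j-1|\le32\Delta$. Moreover,
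\begin{equation}\label{E}
\sum_jM_j\bar w_j\otimes\bar w_j=\Id-E,\qquad E=\sum_j\int_{C_j}(w-\bar w_j)\otimes(w-\bar w_j)\,dm,
\end{equation}
and ${\rm tr}\,E+\sum M_j|\bar w_j-z_j|^2\le144\Delta$. Polar decomposition of the matrix with rows $\sqrt{M_j}\,\bar w_j$ gives an orthonormal basis with $\sum|v_j-\bar w_j|^2\le C\Delta^2$. Since $\ip{\bar w_j}e=N^{-1/2}$, the unit vector $N^{-1/2}\sum v_j$ is within $C\Delta$ of $e$. A rotation in a two-dimensional plane thus turns the basis into a simplex basis satisfying (ii). Now $|v_j-z_j|\le C\sqrt\Delta$, which gives (iii), and $\eps={\rm tr}\,E+O(\Delta^2)\le C\Delta$.

Finally, $w\otimes w$ differs from the linear function $\sum_kw_kv_k\otimes v_k$ of $w$ by at most $3|w-v_j|$ in Hilbert--Schmidt norm. Hence \eqref{Delta} gives $\Delta\le9\eps$.
\end{proof}

\section{The volume of $Z_p^*$ in high dimensions}\label{secpolar}

Let $N\to\infty$. Let $\eta=(\eta_1,\dots,\eta_N)$ have independent coordinates with density $f$, and let $\sigma^2$ be their variance, which has a positive limit. Since $S(m_0)$ is the density of $N^{-1/2}\sum\eta_j$ at zero,
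\begin{equation}\label{S0}
S(m_0)=(2\pi\sigma^2)^{-1/2}+o(1).
\end{equation}

\begin{prop}\label{Sglobal}
If \eqref{badS} holds, then $\Delta\to0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{forward} to $\mu$ and the normalization of $f^{N/n}$. This gives
$$
S(m)\le(N/n)^{n/2}\Bigl(\int f^{N/n}\Bigr)^ne^{-c\Delta(\mu)}\le Ce^{-c\Delta}.
$$
So $\Delta$ is bounded and $S(m)\ge c$. Let $\Phi(x)=\int\varphi(x_w)\,dm$ and $F(s)=\int_{H+se}e^{-\Phi}$. We claim that, for fixed $s_0,c_0>0$,
\begin{equation}\label{ode}
(\log F)'(s)=-s/\sigma^2+o(1)\quad\text{uniformly on }\{s:\ |s|\le s_0,\ F(s)\ge c_0\}.
\end{equation}
If $p_\infty=\infty$, we prove this after a negligible change of $f$, described in Case~2.

Taking $c_0$ small in terms of $s_0$, continuity and \eqref{ode} give $F(s)=F(0)\exp(-s^2/2\sigma^2+o(1))$ on $[-s_0,s_0]$. Lemma~\ref{forward}, applied to $m$, gives $\int F\le e^{-c\Delta}$. As $s_0$ is arbitrary, $S(m)=F(0)\le(1+o(1))S(m_0)e^{-c\Delta}$, and the proposition follows.

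To prove \eqref{ode}, let $\E_s$ be expectation for the density $e^{-\Phi}/F(s)$ on $H+se$. Inequality \eqref{BL} for $\mu$, together with $f^{N/n}\le(\sup f)^{1/n}f$, shows that arbitrary functions $h_w$ satisfy
\begin{equation}\label{dom}
\E_s\exp\Bigl(\frac nN\int h_w(x_w)\,dm\Bigr)\le C\exp\Bigl(\frac nN\int\log\E e^{h_w(\eta_1)}\,dm\Bigr).
\end{equation}
Taking $h_w=\pm\lambda r/\sqrt N$ and using Jensen's inequality, we get, for $\lambda>0$,
\begin{equation}\label{r}
N^{-1/2}\Bigl|\E_s\int r(x_w)\,dm\Bigr|\le\frac C\lambda+\sqrt N\,|\E r(\eta_1)|+\lambda\,\E\bigl[r(\eta_1)^2e^{\lambda|r(\eta_1)|/\sqrt N}\bigr].
\end{equation}
Next, $-\sqrt N(\log F)'=\E_s\int\varphi'(x_w)\,dm$. Let $\tau=1+\chi$ be Lipschitz and $C^1$. Integration by parts on $H+se$, with the vector field $P\int\chi(x_w)w\,dm$, turns this formula into
\begin{equation}\label{stein}
-\sqrt N(\log F)'=\E_s\Bigl[\int(\tau\varphi'-\tau')-(\Pi^\perp\chi,\Pi^\perp\varphi')-\frac1N\int\chi\int\varphi'+\frac1N\int\chi'\Bigr].
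\end{equation}
Here the functions are evaluated at $x_\bullet$ and integrated against $m$. The last term is bounded.

\medskip
\noindent{\bf Case 1}\; $p_\infty<\infty$.

By \eqref{dom} with $h_w(t)=\pm c\ip w\xi t$, we have $\E_se^{c|\ip x\xi|}\le C$ for all unit vectors $\xi$. Similarly, if $h$ is bounded and $\E h(\eta_1)=0$, then
\begin{equation}\label{sub}
\E_s(\alpha,h(x_\bullet))^2\le C\sup h^2\cdot\|\alpha\|^2\qquad\text{for all }\alpha\in L^2(m).
\end{equation}
If $h$ is also Lipschitz, then $z=\Pi^\perp h(x_\bullet)$ therefore satisfies $\E_s(z(w)-z(w'))^2\le C_h|w-w'|^2$. The identity
$$
\|z\|^2=\frac12\iint(z(w)-z(w'))^2\ip w{w'}^2dm\,dm+\sum_{a,b}\bigl(\Pi^\perp(w_aw_b),h(x_\bullet)\bigr)^2,
$$
together with \eqref{Delta} and \eqref{sub}, gives $\E_s\|\Pi^\perp h(x_\bullet)\|^2\le C_h\Delta=O(1)$. As $\Pi^\perp$ annihilates constants, this holds for all bounded Lipschitz $h$.

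The functions $\varphi'$ converge locally uniformly, have uniformly polynomial growth, and satisfy $\E\varphi'(\eta_1)=0$. By the exponential tail bound, they can be approximated by bounded Lipschitz functions in $L^2$, uniformly for the laws of $\eta_1$ and of all $x_w$. Hence
$$
\E_s\|\Pi^\perp\varphi'\|^2=o(N)\qquad\text{and}\qquad\E_s\Bigl(\int\varphi'\Bigr)^2=o(N^2).
$$
So the two middle terms in \eqref{stein} are $o(\sqrt N)$ whenever $\chi$ is uniformly bounded and Lipschitz with $\E\chi(\eta_1)=0$.

The normalized Stein kernel $\tau_*(t)=(\sigma^2f(t))^{-1}\int_t^\infty yf(y)\,dy$ satisfies
$$
\tau_*\varphi'-\tau_*'=t/\sigma^2,\qquad\E\tau_*(\eta_1)=1,\qquad0\le\tau_*\le C(1+|t|).
$$
Multiply it by a smooth cutoff equal to one on $[-L,L]$ and zero outside $[-2L,2L]$, and normalize to obtain $\tau$ with $\E\tau(\eta_1)=1$. Then $r=\tau\varphi'-\tau'-t/\sigma^2$ has mean zero, $|r|\le C(1+|t|)$, and $\E r(\eta_1)^2\to0$ uniformly as $L\to\infty$. Since $\int x_w\,dm=\sqrt Ns$, we obtain \eqref{ode} from \eqref{r} and \eqref{stein} by letting $N$, $L$ and $\lambda$ tend to infinity in this order.

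\medskip
\noindent{\bf Case 2}\; $p_\infty=\infty$.

Let $\psi$ agree with $t_+^p$ up to the point where $t^p=\log^2N$, and follow the tangent line from there on. Then $\psi\le t_+^p$, and $\psi(t)\ge1+p(t-1)$. The function $e^{-\psi+at-b}\ge f$ has integral $1+o(1/N)$ and first moment $o(1/N)$. We replace $f$ by its normalization. This leaves the limit of $f$ unchanged, and the old value of $S(m)$ is at most $1+o(1)$ times the new one.

Take $\chi(t)=-t$. Then $\Pi^\perp\chi=0$, and $\tau\varphi'-\tau'=at+r$ with $r=(1-t)\psi'+1-a$. Thus \eqref{stein} becomes
$$
-(\sqrt N-s)(\log F)'=a\sqrt Ns+\E_s\int r(x_w)\,dm-1.
$$
Here $\E r(\eta_1)=-a\E\eta_1=o(1/N)$. On $(-\infty,1]$, the function $r$ is bounded and tends to zero pointwise. For $t>1$,
$$
(t-1)\psi'(t)\le\psi(t)\bigl(1+\log\min\{\psi(t),\log^2N\}\bigr).
$$
For fixed $\lambda$, the range $t>1$ therefore contributes at most $C\int_1^\infty\psi^4e^{-\psi/2+at}\,dt=o(1)$ to the last expectation in \eqref{r}. Hence $\E_s\int r(x_w)\,dm=o(\sqrt N)$. Since $a\to1$ and $\sigma\to1$, \eqref{ode} follows.
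\end{proof}

We return to the original $f$. Let $Y$ have density $\prod f(y_j)/S(m_0)$ on $H$, in the coordinates of a simplex basis. We need a form of the equivalence of ensembles (compare P.~Diaconis, D.~Freedman \cite{DF}).

\begin{lemma}\label{ensemble}
The densities of $Y_j$ and of $(Y_j,Y_k)$, $j\ne k$, are uniformly bounded. The density of $Y_j$ is $(1+o(1))f$ on compact sets.

Let $\xi\in H$ be unit vectors with $|\xi_j|\le\frac34$. Along a subsequence, $\sum_{k\ne j}\xi_k\eta_k$ converges in law to a variable $R$. The conditional law of $\sum_{k\ne j}\xi_kY_k$ given $Y_j=t$ then has the same limit, uniformly for bounded $t$.
\end{lemma}

\begin{proof}
The first assertions follow from the central limit theorem and log-concavity. At most $N^{1/4}$ indices satisfy $|\xi_k|>N^{-1/8}$, and their contribution to $N^{-1/2}\sum\eta_k$ tends to zero. The sums $\sum\xi_k\eta_k$ and $N^{-1/2}\sum\eta_k$ over the other indices $k\ne j$ are asymptotically jointly Gaussian by Lindeberg's theorem. Their covariance tends to zero because $\sum_{k=1}^N\xi_k=0$. Thus, along a subsequence,
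$$
\Bigl(\sum_{k\ne j}\xi_k\eta_k,\ N^{-1/2}\sum_{k\ne j}\eta_k\Bigr)
$$
converges to a pair consisting of $R$ and an independent centred Gaussian of variance $\lim\sigma^2$. Its density $\omega$ is log-concave, so it converges in the sense recalled in Section~\ref{secreview}. The joint density of $Y_j$ and $\sum_{k\ne j}\xi_kY_k$ is $f(t)\,\omega(r,-t/\sqrt N)/S(m_0)$, and \eqref{S0} completes the proof.
\end{proof}

Ordering the coefficients by absolute value, we may write $R$ as a convergent series $\sum\alpha_k\eta_k$ in the limiting variables, plus an independent centred Gaussian variable, which may be zero.

\begin{prop}\label{Slocal}
If $\Delta\to0$, then $S(m)\le e^{-c\Delta}S(m_0)$.
\end{prop}

\begin{proof}
We use Lemma~\ref{round}, and first equalize the masses of the cells. From each cell with $M_j>1$, remove mass $M_j-1$ lying in $\{|w-v_j|^2\le4\eps\}$, and assign it to cells of mass less than one. This gives $m=\sum m_j$ with probability measures $m_j$, whose barycentres $a_j$ satisfy $\sum|a_j-v_j|^2\le C\eps^2$.

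For $w\in{\rm supp}\,m_j$, put $d=w-v_j\in H$. We call the pair $(j,w)$ \emph{retained} if $w\in C_j$, and \emph{moved} otherwise. Let $\eps_1$ and $\eps_2$ be the contributions of these two kinds of pairs to $\sum\int|d|^2dm_j$. Then $\eps_1=\eps-O(\eps^2)$ and $\eps_2\le C\eps$.

Let $A$ be the matrix with rows $a_j$. Then $A\one=A^T\one=\one$, and as in \eqref{E},
$$
\log|\det A|\ge-(\eps_1+\eps_2)/2-O(\eps^2).
$$
The vectors $\tilde d=A^{-T}w-v_j\in H$ satisfy $\int\tilde d\,dm_j=o$ and $\sum\int|\tilde d-d|^2dm_j\le C\eps^2$. With $B(t,z)=\varphi(t+z)-\varphi(t)-\varphi'(t)z\ge0$, the substitution $y=Ax$ gives
\begin{equation}\label{W}
\log\frac{S(m)}{S(m_0)}\le\frac{\eps_1+\eps_2}2+O(\eps^2)+\log\E e^{-W},\qquad W=\sum_j\int B(Y_j,\ip Y{\tilde d})\,dm_j.
\end{equation}
We keep only the pairs with $d\ne o$ and $|\tilde d-d|\le\eps^{1/4}|d|$. The others contribute $O(\eps^{3/2})$ to $\eps_1+\eps_2$. Put $Z=\ip Y{\tilde d}/|d|$.

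To prove a bound that is uniform over the pairs, it suffices to choose one arbitrary pair for each member of our sequence and to prove the bound along a subsequence. We may then assume that $|d|\to d_\infty$, where $d_\infty\le\sqrt2$ by Lemma~\ref{round}~(iii) and the choice of the moved mass. We may also assume that Lemma~\ref{ensemble} applies to $\xi=\tilde d/|\tilde d|$. Here $\xi_j\to-d_\infty/2$, since $d_j=-|d|^2/2$.

\medskip
\noindent{\bf Case 1}\; $p_\infty<\infty$.

We claim that
\begin{equation}\label{gain}
\E\min\bigl\{B(Y_j,|d|Z)/|d|^2,\ \eps^{-1/2}\bigr\}\ge
\begin{cases}\frac12+c&\text{for retained pairs,}\\ \frac12-o(1)&\text{for moved pairs.}\end{cases}
\end{equation}
If $d_\infty=0$, then $Y_j$ and $Z$ become independent, and the limit of $Z$ has variance $\lim\sigma^2$. By Fatou's lemma, the lower limit of the left side is at least
$$
\tfrac12\sigma^2\,\E\varphi''(\eta_1)=\tfrac12\sigma^2\,\E\varphi'(\eta_1)^2,
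$$
evaluated at $p_\infty$. This exceeds $\frac12$ by the Cauchy--Schwarz inequality, because $\E\eta_1\varphi'(\eta_1)=1$ and $\varphi'$ is not linear.

If $d_\infty>0$, then Fatou's lemma and Lemma~\ref{ensemble} bound the lower limit from below by the limit of
$$
\frac{\E B(\eta_j,\ip\eta d)}{|d|^2}=\frac12+\frac{\E\varphi(\ip\eta w)-\E\varphi(\eta_1)}{|d|^2}.
$$
By the Shannon--Stam inequality \cite{Stam}, the entropy of $\ip\eta w$ is at least that of $\eta_1$. So the last numerator is at least the relative entropy of $\ip\eta w$ with respect to $f$, and in particular it is non-negative. Suppose that it tends to zero. Then the cumulants of $\ip\eta w$ and of $\eta_1$ have the same limits. The limit of $f$ is not symmetric, so it has a non-zero cumulant of some odd order $l\ge3$. Thus $\sum_kw_k^l\to1$, and so $\max_kw_k\to1$. For retained pairs, this contradicts $d_\infty>0$ by Lemma~\ref{round}~(iii). We have proved \eqref{gain}.

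Let $\widetilde W\le W$ be obtained by truncating each integrand at $\eps^{-1/2}|d|^2$. Then $\widetilde W\le C\sqrt\eps$, so $\log\E e^{-W}\le-(1-o(1))\E\widetilde W$. Now \eqref{W} and \eqref{gain} give the assertion.

\medskip
\noindent{\bf Case 2}\; $p_\infty=\infty$.

We use only retained pairs. Let $\ell=\max\{|d|,1/p\}$. We claim that, for some constant $\alpha\in(0,\frac14)$, the events
\begin{equation}\label{wall}
{\cal E}_w=\{1-\alpha\ell\le Y_j\le1,\ Z\ge2\alpha\}\qquad\text{satisfy}\qquad\PP({\cal E}_w)\ge c\ell.
\end{equation}
Since $f\ge c$ on $[0,1]$, Lemma~\ref{ensemble} reduces this to $\PP(R>d_\infty/2)>0$. The limiting variables $\eta_k$ have variance one and support $(-\infty,1]$. If $R$ has a Gaussian part or a negative coefficient $\alpha_k$, then it is unbounded above. This applies when $d_\infty=\sqrt2$, because then $\max_kw_k\to0$. Otherwise, the supremum of its support is $\sum\alpha_k\ge(1-d_\infty^2/4)^{1/2}>d_\infty/2$. This proves \eqref{wall}.

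On ${\cal E}_w$, the interval $[Y_j+\alpha|d|,Y_j+2\alpha|d|]$ lies to the right of $1-\alpha/p$, where $\varphi''\ge p^2/4$. So $B(Y_j,|d|Z)\ge\alpha^2p^2|d|^2/8$ on ${\cal E}_w$. For any fixed $\lambda>0$, it follows that eventually
$$
W\ge\widetilde W:=\lambda\sum_j\int|d|^2\ell^{-1}1_{{\cal E}_w}\,dm_j,\qquad\text{and}\qquad\E\widetilde W\ge c\lambda\eps.
$$
Dropping the condition on $Z$, we obtain $\widetilde W\le\sum U_j(Y_j)$ for functions $U_j\ge0$ with $\sum\int_\R U_j\le\lambda\eps$ and $\sup U_j\le\lambda\sqrt\eps$. As the densities of $Y_j$ and $(Y_j,Y_k)$ are bounded, $\E\widetilde W^2\le C\lambda^2\eps^{3/2}$. Hence $\E e^{-W}\le1-c\lambda\eps+o(\eps)$. For large $\lambda$, the assertion follows from \eqref{W}.
\end{proof}

Propositions~\ref{Sglobal} and~\ref{Slocal} exclude \eqref{badS} when $N\to\infty$.

\section{The volume of $Z_p$ in high dimensions}\label{seczonoid}

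We now use the letter $Y$ differently. For $x\in H$, put $Y_j=Y_j(x)=x_j-\min_kx_k$, in the coordinates of a simplex basis. For $m_0$, the optimal representation of $x$ is $\theta(v_j)=Y_j$, so $J(x)=\prod\varrho(Y_j)$. Each of the $N$ facets of the positive orthant projects to $H$ with Jacobian $N^{-1/2}$. Hence
$$
I(m_0)=\sqrt N\varrho(0).
$$
In the rest of this section, $N\to\infty$.

\begin{prop}\label{Iglobal}
We have $I(m)\ge(1-o(1))e^{c\Delta}I(m_0)$. In particular, \eqref{badI} implies $\Delta\to0$.
\end{prop}

\begin{proof}
Let $T$ and $\chi$ be as in Lemma~\ref{reverse}, and define $k$ on the image of $\Theta_T$ by
$$
k(\Theta_T(y))=\exp\int\log\varrho(T(y_w))\,dm.
$$
Then $k(X)\le J(PX)$. For every Borel set $\Omega\subseteq\R^N$, a change of variables gives
\begin{equation}\label{cov}
\E\bigl[e^{G_T(g)}1_\Omega(g)\bigr]=\int_{\Theta_T(\Omega)}k(X)\,dX.
\end{equation}
If $\PP(g\in\Omega)\to1$, then by Lemma~\ref{reverse}~(ii) and the inequality $1+c(e^t-1)\ge e^{ct}$, the left side is at least $(1-o(1))e^{c\Delta}$.

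If $\Delta>\sqrt N$, take $\Omega=\{0\le\ip{\Theta_T}e\le N\}$. Its probability tends to one by Markov's inequality. The right side of \eqref{cov} is at most $NI(m)$, which suffices.

Let $\Delta\le\sqrt N$, and let $\Omega$ be the compact set of those $y$ for which
\begin{gather*}
\max_w|y_w|\le3\sqrt{\log N},\qquad\int\gamma(y_w)^{-1}dm\le N\log N,\\
\int\chi(y_w)\,dm\ge N\varrho(0)-N^{2/3},\qquad\|\Pi^\perp\chi(y_\bullet)\|^2\le N^{2/3}.
\end{gather*}
Each condition holds for $g$ with probability tending to one. For the first, recall that there are at most $N^3$ atoms. On that event, the integral in the second has expectation at most $6N\sqrt{\log N}$. The third integral has mean $N\varrho(0)$ and variance at most $CN$, since $\iint\ip w{w'}^jdm\,dm\le N$ for $j\ge1$. The last quantity has mean at most $C\Delta$ by \eqref{hermite} and Lemma~\ref{reverse}~(i).

Suppose that $y,y'\in\Omega$ and $\Theta_T(y')=\Theta_T(y)+te$ with $t>0$. Put $\tau=t/\sqrt N$. Then
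$$
T(y'_\bullet)-T(y_\bullet)=\tau+r,\qquad\text{where }\Pi r=0.
$$
Write $y_w'-y_w=\kappa(w)(\tau+r(w))$, where $1/\kappa(w)$ is the average of $T'$ between $y_w$ and $y'_w$. By Lemma~\ref{reverse}~(i), $1/\kappa\le C\sqrt{\log N}$ and $\int\kappa\,dm\le4N\log N$. As $r$ is orthogonal to linear functions, $\int\kappa r(\tau+r)\,dm=0$. The Cauchy--Schwarz inequality gives $\int\kappa r^2dm\le\tau^2\int\kappa\,dm$, and so $\|r\|\le C\tau\sqrt N\log N$. By convexity,
$$
\int\bigl(T(y'_w)^q-T(y_w)^q\bigr)dm\ge\tau\int\chi(y_w)\,dm+(\Pi^\perp\chi(y_\bullet),r)\ge(1-o(1))I(m_0)\,t.
$$
Thus, on each line $x+\R e$ with $x\in H$, the restriction of $k$ to $\Theta_T(\Omega)$ decays exponentially from its lowest point, at rate at least $(1-o(1))I(m_0)$. Its integral over the line is at most $(1+o(1))J(x)/I(m_0)$. Integrating over $H$ and using \eqref{cov} completes the proof.
\end{proof}

\begin{prop}\label{Ilocal}
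If $\Delta\to0$, then $I(m)\ge e^{c\Delta}I(m_0)$.
\end{prop}

\begin{proof}
We use Lemma~\ref{round}. For $w\in C_j$, put $d=w-v_j\in H$. Define $L$ by $Lv_j=M_j\bar w_j$. Then $L\one=\one$, so the map $PL:H\to H$ has determinant $\det L$. By \eqref{E} and $\sum M_j=N$,
\begin{equation}\label{detL}
\log|\det L|=\frac12\log\det(\Id-E)+\frac12\sum_j\log M_j\ge-\frac\eps2-O(\eps^2).
\end{equation}
The vectors $\tilde d=PL^{-1}(w-\bar w_j)$ satisfy $\int|\tilde d-d|^2dm\le C\eps^2$. For $x\in H$ and a function $z$ on ${\rm supp}\,m$, let $\bar z_j$ be the average of $z$ on $C_j$. Then
\begin{equation}\label{repr}
\theta=Y_j+z-\bar z_j\ \text{ on }C_j\qquad\text{gives}\qquad P\int\theta w\,dm=PL(x+\Psi),\quad\Psi=\int z\,\tilde d\,dm.
\end{equation}
We choose $z$ as a function of $x$ so that the Jacobian of $x+\Psi$ outweighs the loss in \eqref{detL}.

Fix a small $h>0$; the constants $C$ below do not depend on it. Let $\beta(t)=\min\{1,(1-t/h)_+\}$, and let $\bar t$ be the mean of $\varrho$. For $w\in C_j$, define
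$$
\lambda_w=\frac{0.9}{\max\{\frac14,\ \max_{k\ne j}w_k\}},\qquad A_w(x)=\sum_k\beta(x_k+\bar t\,)\,d_k.
$$
Let $B_w$ be the point of the interval $[-8|d|,\min\{8|d|,0.95\}]$ nearest to $\lambda_wA_w$, and put
$$
z(w)=-\min\{Y_j,1\}\,B_w.
$$
Since $|\bar z_j|\le C\sqrt\eps\,Y_j$, we have $\theta=(1+u)Y_j$ with $u\in[-0.96,17]$. In particular, $\theta\ge0$. As a function of $x$, $z(w)$ has Lipschitz constant at most $C|d|/h$. So $d\Psi$ has trace norm at most $C\eps/h$, and $x\mapsto x+\Psi$ is bi-Lipschitz.

Let $\E$ be expectation for the density $\prod\varrho(Y_j)/I(m_0)$ on $H$. By symmetry, $\E\sum M_jY_j^q=\E\sum Y_j^q$. Also, $u$ has mean zero on each cell, and $(1+u)^q\le1+qu+Cu^2$. Changing variables and applying Jensen's inequality, we obtain
\begin{equation}\label{Ibound}
\log\frac{I(m)}{I(m_0)}\ge-\frac\eps2+\sum_j\int_{C_j}\E\bigl[\partial_dz(w)-CY_j^qB_w^2\bigr]dm-o(\eps).
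\end{equation}
Here $\partial_d$ is the derivative along $d$; replacing $\tilde d$ by $d$ in ${\rm div}\,\Psi$ costs $O(\eps^{3/2}/h)$.

The vector $Y$ can be sampled by taking independent $\eta_1,\dots,\eta_N$ with density $\varrho$, and replacing the coordinate with a uniformly chosen index $k_0$ by zero. Then $x_k+\bar t=Y_k+\tau$, where $\tau=\bar t-\frac1N\sum Y_i$. With probability tending to one, $|\tau|\le t_0:=N^{-1/4}$. Put
$$
R_k=\sup_{|t|\le t_0}\Bigl|\sum_{i\ne k}\beta(\eta_i+t)d_i\Bigr|
\le\Bigl|\sum_{i\ne k}\beta(\eta_i)d_i\Bigr|+\int_{-t_0}^{t_0}\Bigl|\sum_{i\ne k}\beta'(\eta_i+t)d_i\Bigr|\,dt.
$$
Since $|\sum_{i\ne k}d_i|\le|d|$, independence gives $\E R_k^2\le(Ch+o(1))|d|^2$. If $|\tau|\le t_0$, then
\begin{equation}\label{rest}
|A_w-\beta(Y_k+\tau)d_k|\le R_k+|d_{k_0}|,
\end{equation}
and $\E d_{k_0}^2=|d|^2/N$. It follows that $\E B_w^2\le(Ch+o(1))|d|^2$. Hence both $\E Y_j^qB_w^2$ and the part of $\E\partial_dz$ that comes from differentiating $\min\{Y_j,1\}$ are at most $(C\sqrt h+o(1))|d|^2$ in absolute value.

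The other part of $\partial_dz$ is non-negative. Where $\lambda_wA_w$ is interior to the interval defining $B_w$, it equals
$$
\frac{\lambda_w}h\min\{Y_j,1\}\sum_kd_k^2\,1_{\{0<Y_k+\tau<h\}}.
$$
For $k\ne j$, consider the event
$$
k_0\notin\{j,k\},\qquad|\tau|\le t_0,\qquad t_0<\eta_k<h-t_0,\qquad R_k+|d_{k_0}|\le|d|/200.
$$
On this event $\lambda_wA_w$ is interior, by \eqref{rest}, $\lambda_w\le3.6$ and $\lambda_wd_k\le0.9$. The variable $\eta_k$ is independent of $(\eta_j,R_k)$. Moreover, $\PP(\eta_j>t)\ge1-\varrho(0)t$ and $\varrho(0)\ge1$ give $\varrho(0)\,\E\min\{\eta_j,1\}\ge\frac12$. So the $k$th summand contributes at least $\lambda_wd_k^2(\frac12-Ch-o(1))$ to the expectation.

Finally, $\sum_{k\ne j}d_k^2=(1+w_j)|d|^2/2$. By Lemma~\ref{round}~(iii), we have $w_j\ge-o(1)$ and $\max_{k\ne j}w_k\le\min\{w_j,1/\sqrt2\}+o(1)$. Therefore
$$
\lambda_w(1+w_j)\ge0.9\,(1+\sqrt2)-o(1)\ge2.16.
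$$
All these estimates are uniform in $w$. So the right side of \eqref{Ibound} is at least $(0.04-C\sqrt h-o(1))\eps$, and it remains to choose $h$ small.
\end{proof}

Propositions~\ref{Iglobal} and~\ref{Ilocal} exclude \eqref{badI} when $N\to\infty$.

\section{Fixed dimension and large $p$}\label{secfixed}

Let $N\ge3$ be constant and $p\to\infty$. We may assume that $\mu$ converges weakly to a centred isotropic measure $\mu_\infty$. Every Hausdorff limit of $Z_p(\mu)$ contains $Z_\infty(\mu_\infty)$, while $Z_p(\nu)\to Z_\infty(\nu)$. By Theorem~A, each of \eqref{badS} and \eqref{badI} forces $\mu_\infty$ to be a simplex measure. So $\Delta\to0$, and Lemma~\ref{round} applies.

Let $w\in C_j$ and $d=w-v_j$. Since $\sum_kw_k=1$,
$$
2\sum_{k\ne j}(w_k)_-\ge\sqrt{1-w_j^2}-(1-w_j)\ge w_j|d|/\sqrt2.
$$
Here $w_j\ge1/N-o(1)$. Hence
\begin{equation}\label{neg}
d_k=w_k\le-|d|/(3N^2)\qquad\text{for some }k\ne j.
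\end{equation}

We begin with $S(m)$. The derivation of \eqref{W} did not use $N\to\infty$. Case~2 of Proposition~\ref{Slocal} used it only for \eqref{wall} and for the bound on the marginal densities. The density of the vector $Y$ of that proposition is now at most $Ce^{-c|y|}$, which gives this bound. It is at least $c$ on the simplex $\Sigma=\{y\in H:\max_iy_i\le1\}$. For $k$ as in \eqref{neg}, the vertex $y=\one-Nv_k$ of $\Sigma$ satisfies $y_j=1$ and $\ip yd\ge|d|/(3N)$. So $Z\ge1/(6N)$ on a fixed neighbourhood of this vertex, and \eqref{wall} holds with $\alpha=1/(12N)$. Thus $S(m)\le e^{-c\Delta}S(m_0)$, which excludes \eqref{badS}.

For $I(m)$, we use the notation of Section~\ref{seczonoid}. Formulas \eqref{detL} and \eqref{repr} hold for every $N$. Taking $z=0$ gives
$$
J(PLx)\ge J_1(x):=\varrho(0)^N\exp\Bigl(-\sum_jM_jY_j^q\Bigr),
$$
and $\int_HJ_1\ge I(m_0)$ by Jensen's inequality and symmetry. We improve this bound on the disjoint sets
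$$
\Omega_k=\{x\in H:\ 1\le x_i-x_k\le2\text{ for all }i\ne k\}.
$$
Fix $\lambda>0$ and $k$, and put $z(w)=\lambda(x_j-x_k)(d_k)_-$ for $w\in C_j$. Then $\Psi$ is linear in $x$, with norm $O(\eps)$. So each $x'\in\Omega_k$ equals $x+\Psi(x)$ for some $x=x'+O(\eps)$. For this $x$ we have $Y_j=x_j-x_k$ and $\theta\ge0$. As $q\to1$ and $M_j\to1$, we get $\int\theta^qdm\le\sum M_jY_j(x)^q+o(\eps)$ and
\begin{align*}
\sum_jM_j\bigl(Y_j(x')^q-Y_j(x)^q\bigr)&=\sum_j(\Psi_j-\Psi_k)+o(\eps)=-N\Psi_k+o(\eps)\\
&\ge\frac{N\lambda}2\sum_{j\ne k}\int_{C_j}(d_k)_-^2\,dm-o(\eps).
\end{align*}
Up to $o(\eps)$, the last expression is thus a lower bound for $\log(J(PLx')/J_1(x'))$. Since $\int_{\Omega_k}J_1\ge c$, summation over $k$ together with \eqref{neg} and \eqref{detL} yields
$$
I(m)\ge e^{-\eps}\bigl(I(m_0)+c\lambda\eps-o(\eps)\bigr).
$$
For large $\lambda$, this excludes \eqref{badI}. The proof of Theorem~\ref{main} is complete. \qed

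\section{Proof of Theorem~\ref{false}}\label{secfalse}

Since $\nu$ is centred, $2\int\ip xu_+\,d\nu=\int|\ip xu|\,d\nu$. So $Z_1(\nu)$ is also the zonoid of the even part of $\nu$. This even part is isotropic and has $2n+2$ atoms, so it is not a cross measure. Theorem~B gives
$$
V(Z_1(\nu_\times))<V(Z_1(\nu))\qquad\text{and}\qquad V(Z_1^*(\nu_\times))>V(Z_1^*(\nu)).
$$
By continuity, both strict inequalities persist for $p$ close to $1$.

For the explicit range, note that $Z_p(\nu_\times)$ is the unit ball of $\ell_q^n$. The body $Z_p(\nu)$ is the non-overlapping union of $N$ linear images of the positive part of this ball. Each of these maps has determinant $(2n/N)^{n/p}(N/n)^{n/2}N^{-1/2}$ in absolute value. Therefore
$$
2\log\frac{V(Z_p(\nu))}{V(Z_p(\nu_\times))}=\log N-n\log\frac Nn-\frac{2n}q\log\frac{2n}N.
$$
For $n\ge2$, we have $\log N-n\log(N/n)\ge\frac14\log N$. If $p-1\le\frac{\log N}{6n}$, then $1/q\le p-1$ shows that the subtracted term $\frac{2n}q\log\frac{2n}N$ is at most $\frac{\log2}3\log N<\frac14\log N$. So the right side is positive. \qed

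\begin{thebibliography}{99}

\bibitem{Amm} B.~Ammari, Sharp quantitative stability of extremizable Brascamp--Lieb inequalities, arXiv:2611.39551.

\bibitem{AF} B.~Ammari, A.~Figalli, Quantitative stability without optimizers: sharp Gaussian approximation for Brascamp--Lieb inequalities, arXiv:2612.02326.

\bibitem{Bal89} K.M.~Ball, Volumes of sections of cubes and related problems, Lecture Notes in Math. 1376, Springer, 1989, 251--260.

\bibitem{Bal91} K.M.~Ball, Volume ratios and a reverse isoperimetric inequality, J. London Math. Soc. 44 (1991), 351--359.

\bibitem{Bar98} F.~Barthe, On a reverse form of the Brascamp--Lieb inequality, Invent. Math. 134 (1998), 335--361.

\bibitem{Bob} S.G.~Bobkov, Isoperimetric and analytic inequalities for log-concave probability measures, Ann. Probab. 27 (1999), 1903--1921.

\bibitem{BFH} K.J.~B\"or\"oczky, F.~Fodor, D.~Hug, Strengthened volume inequalities for $L_p$ zonoids of even isotropic measures, Trans. Amer. Math. Soc. 371 (2019), 505--548.

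\bibitem{BH} K.J.~B\"or\"oczky, D.~Hug, Isotropic measures and stronger forms of the reverse isoperimetric inequality, Trans. Amer. Math. Soc. 369 (2017), 6987--7019.

\bibitem{BL76} H.J.~Brascamp, E.H.~Lieb, Best constants in Young's inequality, its converse, and its generalization to more than three functions, Adv. Math. 20 (1976), 151--173.

\bibitem{CS} M.~Cule, R.~Samworth, Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density, Electron. J. Stat. 4 (2010), 254--270.

\bibitem{DF} P.~Diaconis, D.~Freedman, Conditional limit theorems for exponential families and finite versions of de Finetti's theorem, J. Theoret. Probab. 1 (1988), 381--410.

\bibitem{Fir} W.J.~Firey, $p$-means of convex bodies, Math. Scand. 10 (1962), 17--24.

\bibitem{FMMN} M.~Fradelizi, A.~Manui, M.~Meyer, C.S.~Ndiaye, $L_p$-Rogers--Shephard type inequalities for $L_p$-zonoids and symmetric bodies, arXiv:2607.03582.

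\bibitem{LYZ04} E.~Lutwak, D.~Yang, G.~Zhang, Volume inequalities for subspaces of $L_p$, J. Differential Geom. 68 (2004), 159--184.

\bibitem{LYZ07} E.~Lutwak, D.~Yang, G.~Zhang, Volume inequalities for isotropic measures, Amer. J. Math. 129 (2007), 1711--1723.

\bibitem{LYZ10} E.~Lutwak, D.~Yang, G.~Zhang, A volume inequality for polar bodies, J. Differential Geom. 84 (2010), 163--178.

\bibitem{Stam} A.J.~Stam, Some inequalities satisfied by the quantities of information of Fisher and Shannon, Information and Control 2 (1959), 101--112.

\bibitem{Tal} M.~Talagrand, Transportation cost for Gaussian and other product measures, Geom. Funct. Anal. 6 (1996), 587--600.

\bibitem{Web} M.~Weberndorfer, Shadow systems of asymmetric $L_p$ zonotopes, Adv. Math. 240 (2013), 613--635.

\end{thebibliography}
\end{document}
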